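\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ald}{\mathfrak{ald}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
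\newcommand{\uf}{\mathrm{uf}}
\DeclareMathOperator{\LGA}{LGA}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\flux}{flux}

\begin{document}

\title[The Group of Locally Generated Automorphisms]{Homotopy Groups of the Group of Locally Generated Automorphisms of a Quantum Spin System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the smooth homotopy groups, in degrees $n{+}2$ and higher, of the group of automorphisms of a spin system on $\Z^n$ that are generated by rapidly decaying interactions. We also compute the continuous homology of its Lie algebra in all degrees, and show that periods of Lie algebra cocycles are complete invariants for these homotopy groups. The spin dimension is fixed and no ancillas are added. The answers are given by the uniformly finite homology of $\Z^n$.
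\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge 1$ and $d\ge 2$, and place a copy of $M_d(\C)$ at each point of $\Z^n$. A derivation of the resulting infinite tensor product is \emph{almost local} if it has the form
\[
a\longmapsto \sum_Y [H^Y,a],
\]
where $Y$ runs over the rectangular boxes in $\Z^n$, each $H^Y$ is skew-adjoint and supported in $Y$, and
\[
\sup_Y\, (1+\diam Y)^k\,\|H^Y\|<\infty\qquad \forall k\ge 0 .
\]
These derivations form a Fr\'echet--Lie algebra, introduced by Kapustin and Sopenko \cite{KS22}, that we shall call $\ald(\Z^n)$. Paths in it integrate to automorphisms, which make up the group $\LGA(\Z^n)$ of \emph{locally generated automorphisms}. The orbits of gapped ground states under this group are a standard mathematical model for phases of matter.

In this paper we shall study the topology of $\LGA(\Z^n)$. As is usual in the subject, families and homotopies will be smooth; see Section~\ref{sec-smooth}. Our main result involves the uniformly finite homology groups $H_i^{\uf}=H_i^{\uf}(\Z^n,\R)$ of Block and Weinberger \cite{BW92}. They are infinite-dimensional for $0\le i<n$ (see \cite{BD15}), while $H_n^{\uf}=\R$.

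\begin{theorem*}[See Theorem~\ref{thm-explicit} below]
If $j\ge n{+}2$, then
\[
\pi_j\bigl(\LGA(\Z^n)\bigr)\cong
\begin{cases}
\Z[1/d]\oplus H^{\uf}_{n-2}\oplus H^{\uf}_{n-4}\oplus\cdots & j{-}n\text{ odd}\\[2pt]
H^{\uf}_{n-1}\oplus H^{\uf}_{n-3}\oplus\cdots & j{-}n\text{ even.}
\end{cases}
\]
\end{theorem*}

The isomorphism is given by integrating explicit Lie algebra cocycles over spheres. The same cocycles account for all of the homology of the Lie algebra. Denote by $K_*$ the complex of bounded cubical chains on $\R^n$, whose homology is $H^{\uf}_*$, and by $K_*[q]$ the same complex with degrees raised by $q$.

\begin{theorem*}[See Theorem~\ref{thm-lie-homology} below]
The continuous homology and cohomology of $\ald(\Z^n)$, with trivial real coefficients, are those of the completed graded symmetric algebra
\[
\Sym\bigl(K_*[3]\oplus K_*[5]\oplus K_*[7]\oplus\cdots\bigr).
\]
\end{theorem*}

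Thus in degrees $j\ge n{+}2$ the homotopy of the group is the linear part of the homology of its Lie algebra, except that the summand $H_n^{\uf}=\R$ is replaced by $\Z[1/d]$. This extends to spin systems the classical relation between a compact Lie group and its Lie algebra \cite{CE48}.

Our starting point is the work of Higson and Kato \cite{HK26}. They considered derivations of finite range, with no bound on the local terms, and passed to a direct limit over all spin dimensions, bounded or not. They proved that the primitive homology of this Lie algebra has one generator in each of the degrees $n{+}3,n{+}5,\dots$. They pointed out that physics calls for a completed Lie algebra and its group, which they did not treat. In our theorems the same degrees arise from $H^{\uf}_n$. The remaining summands show that their Eilenberg swindle, which needs unbounded spin dimensions, has no counterpart here.

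Related results have been obtained after stabilization. Ji and Yang \cite{JY26} and Ludewig \cite{Lud26} showed that the algebraic $K$-theory of automorphisms of finite range gives an $\Omega$-spectrum and a coarse homology theory; there the automorphism groups are discrete. Kubota \cite{Kub25} constructed the $\Omega$-spectrum of invertible states that was conjectured by Kitaev. He added extra dimensions to the lattice to make a swindle possible, noting that for free fermions of bounded local dimension the conjecture is spoiled by the large $K$-theory of the uniform Roe algebra. Our first theorem shows that the same phenomenon occurs for the group $\LGA(\Z^n)$. But in high degrees it cancels when one passes to states: without any stabilization, the orbit of a pure product state has no homotopy above degree $n{+}2$. See Section~\ref{sec-state}.

The proof of the first theorem is an induction on $n$, patterned on the coarse Mayer--Vietoris \cite{HRY93} and Pimsner--Voiculescu \cite{PV80} sequences. We use the box decomposition of \cite{KS22}, and our cocycles come from a descent procedure like the one used there for higher Berry classes. The boundary and pump constructions in Section~\ref{sec-n-space} adapt ideas of Kitaev, as developed in \cite{Kub25}. The main new step, which replaces the swindle, is a fragmentation theorem: a sphere of automorphisms that can be cut along every hyperplane $x_n=a$ is homotopic to a product of two spheres, each acting on disjoint slabs. Since interactions have tails, cutting produces errors, and we remove them by a Nash--Moser iteration \cite{Mos66}. See Section~\ref{sec-almost-flat}. The second theorem is proved independently, in Section~\ref{sec-homology}.

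We do not determine the homotopy groups in degrees $j\le n{+}1$. In low degrees one expects them to involve the classification of locality-preserving automorphisms in dimensions less than $n$, which is open in general.

\section{The Lie algebra of almost local derivations}

Our induction will involve slabs and neighborhoods of hyperplanes in $\Z^n$, infinitely many at a time. In this section we shall set up a framework that includes them, and prove the estimates that we need.

\subsection{Spin systems}

The integer $d\ge2$ is fixed throughout.

\begin{definition}
A \emph{spin system} is a triple $\Sigma=(I,n,J)$ in which $I$ is a nonempty countable set, $n\ge0$, and $J$ is a set with a \emph{height function} $e\mapsto|e|\in\N$. We require that the sets $J_t=\{e:|e|\le t\}$, for $t\ge 0$, be nonempty and finite, with cardinality bounded by a polynomial in $t$. The \emph{sites} of $\Sigma$ are the points of $I\times\Z^n\times J$. When $I$ and $J$ are single points we write $\Sigma=\Z^n$.
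\end{definition}

For a finite set of sites $F$, let $A(F)$ be the tensor product of copies of $M_d(\C)$ indexed by $F$. Elements of the union of the $A(F)$ are called \emph{local}. Denote by $\tau$ the normalized trace on the norm closure of this union, and by $E_F$ the $\tau$-preserving conditional expectation onto $A(F)$.

A \emph{box} is a set $Y=\{\lambda\}\times Q\times J_t$, where $\lambda\in I$ and $Q$ is a product of nonempty finite intervals. Its \emph{size} $|Y|$ is the larger of the diameter of $Q$ in the supremum metric and the greatest height occurring in $Y$. The box $Y{+}\rho$ is obtained by enlarging $Q$ by $\rho$ in every direction and admitting heights up to $\rho$ more than the greatest height in $Y$. The \emph{hull} of finitely many boxes over the same $\lambda$ is the smallest box containing them. If $Z\subseteq\Z^n$, then $\dist(Y,Z)$ will mean $\dist(Q,Z)$.

The letter $c$ will denote an exponent that depends only on $\Sigma$. We shall enlarge it finitely many times in this section, and then fix it. For a box $Y$ of size at most $r$,
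\begin{equation}\label{eq-count}
\# Y+\#\{\,Y':|Y'|\le r,\ Y'\cap Y\ne\emptyset\,\}\le C(1+r)^c .
\end{equation}

Let $\fs(Y)$ be the Lie algebra of skew-adjoint elements of trace zero in $A(Y)$, and let $\fs^Y$ be the subspace annihilated by $E_{Y'}$ for all boxes $Y'\subsetneq Y$. Since $E_YE_{Y'}=E_{Y\cap Y'}$, we have
\[
\fs(Y)=\bigoplus_{Y'\subseteq Y}\fs^{Y'} .
\]
The projection onto $\fs^Y$ is $E_Y\prod(1-E_{Y'})$, where the product is over the maximal proper sub-boxes of $Y$. So it has norm at most $2^{2n+1}$.

\subsection{Almost local derivations}

\begin{definition}
Denote by $\fg=\ald(\Sigma)$ the Fr\'echet space of families $H=(H^Y)$, with $H^Y\in\fs^Y$, for which all of the norms
\[
\|H\|_k=\sup_Y\,(1+|Y|)^k\|H^Y\|
\]
are finite. We say that $H$ is \emph{concentrated near} $Z\subseteq\Z^n$ if all of the norms
\[
\|H\|_{k,Z}=\sup_Y\,\bigl(1+|Y|+\dist(Y,Z)\bigr)^k\|H^Y\|
\]
are finite. If $H$ and $Z$ depend on parameters and each of these norms is bounded, then we say that $H$ is \emph{uniformly} concentrated near $Z$.
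\end{definition}

Each $H\in\fg$ acts by the derivation $H(a)=\sum_Y[H^Y,a]$. The derivation determines $H$, because $E_Y(H(a))=\sum_{Y'\subseteq Y}[H^{Y'},a]$ for $a\in A(Y)$. Let $S_RH$ be the result of discarding the components with $|Y|>R$. Then
\begin{equation}\label{eq-smoothing}
\begin{gathered}
\|S_RH\|_{k+l}\le(1+R)^l\|H\|_k,\qquad \|H-S_RH\|_k\le (1+R)^{-l}\|H\|_{k+l},\\
\|H\|_l\le\|H\|_0^{1-l/k}\,\|H\|_k^{l/k}\qquad(l\le k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-bracket}
The space $\fg$ is closed under commutators, and
\[
\begin{aligned}
\|[H,H']\|_k&\le C_k\bigl(\|H\|_{k+c}\|H'\|_0+\|H\|_0\|H'\|_{k+c}\bigr),\\
\|[H,H']\|_{k,Z}&\le C_k\|H\|_{k+c}\|H'\|_{k+c,Z},
\end{aligned}
\]
with constants independent of $Z$.
\end{lemma}

\begin{proof}
The component $[H,H']^Y$ receives a contribution from $[H^{Y_1},H'^{Y_2}]$ only if $Y_1$ meets $Y_2$ and their hull contains $Y$. If $r=\max(|Y_1|,|Y_2|)$, then $|Y|\le2r$ and $\dist(Y,Z)\le\dist(Y_2,Z)+2r$. By \eqref{eq-count}, the number of such pairs with given $r$ is bounded by a polynomial in $r$. Now sum over $r$.
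\end{proof}

\subsection{Locally generated automorphisms}

Let $F\colon[0,T]\to\fg$ be piecewise continuous. Its \emph{evolution} is the family of automorphisms $g_t$ with $g_0=1$ and $\frac{d}{dt}g_t(a)=F_t(g_t(a))$ for local $a$. The automorphisms $g_T$ form the group $G=\LGA(\Sigma)$, which acts on $\fg$ by $\Ad(g)H=gHg^{-1}$. The following estimates are of a familiar kind, but it will be important that the loss $c$ is independent of $k$ and that the bounds are linear in the high norms.

\begin{proposition}\label{prop-lr}
The evolution of $F$ exists. If $m_k=\int_0^T\|F_t\|_k\,dt$ and $m_c\le\Lambda$, then
\[
\begin{aligned}
\|\Ad(g_T)H\|_k&\le C\bigl(\|H\|_{k+c}+m_{k+c}\|H\|_0\bigr),\\
\|\Ad(g_T)H\|_{k,Z}&\le C(1+m_{k+c})\|H\|_{k+c,Z},
\end{aligned}
\]
where $C$ depends only on $\Sigma$, $k$ and $\Lambda$.
\end{proposition}

\begin{proof}
Give the sites over each $\lambda\in I$ the pseudometric that is the larger of the distance in $\Z^n$ and the difference of heights. We use the Lieb--Robinson bound in the following form; see \cite{HK06,Has10}, and \cite{NSY19} for time-dependent interactions. If $\mu>0$ and
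\[
s(t)=\sup_z\sum_{Y\ni z}\#Y\,e^{\mu\diam Y}\|F_t^Y\|
\]
is bounded, then the evolution exists, and for $a\in A(X)$ and $b\in A(X')$,
\[
\|[g_T(a),b]\|\le 2\,\#X\,\|a\|\,\|b\|\exp\Bigl(2\int_0^T s(t)\,dt-\mu\dist(X,X')\Bigr).
\]
As in \cite{MKN17}, we treat the short and long terms of $F$ separately. Apply the bound to the evolution $g^R_t$ of $S_RF$, with $\mu=R^{-1}\log(1+R)$. Since $e^{\mu r}\le1+r$ for $r\le R$, we have $s(t)\le C\|F_t\|_c$. Averaging over unitaries $b$, we find that
\begin{equation}\label{eq-short}
\|(1-E_{Y+\rho})g_t^R(a)\|\le C\,\#Y\,(1+R)^{-\rho/R}\|a\|\qquad(a\in A(Y)).
\end{equation}

Now fix $k$ and an integer $\rho>|Y|$, and take $R=\rho/(k{+}c{+}1)$. By \eqref{eq-count} and \eqref{eq-short}, for all $l\ge 1$,
\[
\|(1-E_{Y+l\rho})g^R_t(a)\|\le C\,2^{-l}\rho^{-k}\|a\| .
\]
So $g_t^R(a)$ is a sum of elements $a_l\in A(Y{+}l\rho)$ with $\|a_l\|\le C2^{-l}\|a\|$. Counting the boxes of size greater than $R$ that meet $Y{+}l\rho$, and enlarging $c$, we obtain from Duhamel's formula
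\[
\|g_T(a)-g^R_T(a)\|\le\int_0^T\|(F_t-S_RF_t)(g_t^R(a))\|\,dt\le C\,m_{k+c}\,\rho^{-k}\|a\| .
\]
Applied first with $S_{R'}F$ in place of $F$, this shows that the $g^{R}_t$ converge as $R\to\infty$, which gives existence. It then gives
\begin{equation}\label{eq-tail}
\|(1-E_{Y+\rho})g_T(a)\|\le C(1+m_{k+c})\rho^{-k}\|a\|\qquad(\rho>|Y|).
\end{equation}

Finally, $\Ad(g_T)H=\sum_Yg_T(H^Y)$. Telescope $g_T(H^Y)$ into pieces supported in $Y{+}\rho$, for $\rho=2^l(1+|Y|)$ and $l\ge0$. The first piece has norm at most $\|H^Y\|$, and the others are bounded by \eqref{eq-tail}. A piece contributes only to boxes $Y'\subseteq Y{+}\rho$, and for these $|Y'|\le3\rho$ and $\dist(Y',Z)\le\dist(Y,Z)+3\rho$. For given $Y'$ and $\rho$, the number of pieces that contribute is polynomial in $\rho$. Summing over $\rho$ gives both inequalities.
\end{proof}

\subsection{Smooth families}\label{sec-smooth}

Let $M$ be a manifold. A map $g\colon M\to G$ is \emph{smooth} if there is a smooth $\fg$-valued $1$-form $\omega(g)$ with $d(g(a))=\omega(g)(g(a))$ for every local $a$. We shall use the standard consequences of Duhamel's formula; compare \cite{KS22}. The form $\omega(g)$ is \emph{flat}, meaning that its curvature
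\[
\Omega(B)=dB-\tfrac12[B,B]
\]
vanishes. On a simply connected manifold every flat form is $\omega(g)$ for a unique based map $g$. We have
\begin{equation}\label{eq-mc}
\begin{gathered}
\omega(uv)=\omega(u)+\Ad(u)\omega(v),\\
d(\Ad(u)H)=\Ad(u)\,dH+[\omega(u),\Ad(u)H].
\end{gathered}
\end{equation}
If a path $F_t$ depends smoothly on a point of $M$, then so does its evolution, and
\begin{equation}\label{eq-duhamel}
\omega(g_T)=\int_0^T\Ad(g_Tg_t^{-1})\,dF_t\,dt .
\end{equation}
In particular, let $B$ be a $\fg$-valued $1$-form on a disk, and let $u(y)$ be the time-one evolution of $t\mapsto B_{ty}(y)$. We call $u$ the \emph{radial transport} of $B$. It satisfies
\begin{equation}\label{eq-radial}
\omega(u)_y(\xi)=B_y(\xi)-\int_0^1\Ad\bigl(u(y)u(ty)^{-1}\bigr)\,\Omega(B)_{ty}(y,t\xi)\,dt .
\end{equation}

\begin{definition}
The group $\pi_j(G)$ consists of the smooth based maps $S^j\to G$, modulo smooth based homotopy.
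\end{definition}

As usual, addition in $\pi_j(G)$ may be computed either by concatenation or by pointwise multiplication.

\subsection{Slabs and hyperplanes}\label{sec-slabs}

Let $n\ge1$. For $L\ge 1$, define
\[
\Sigma_L=\bigl(I\times\Z,\ n{-}1,\ J\times\{0,\dots,L{-}1\}\bigr),\qquad |(e,x)|=|e| .
\]
Given an \emph{offset} $a_0\in\Z$, divide $\Z^n$ into the slabs
\[
a_0+bL\le x_n<a_0+(b{+}1)L\qquad(b\in\Z).
\]
The $H\in\fg$ whose nonzero components each lie in a single slab form a closed \emph{slab subalgebra}, and this is isomorphic to $\ald(\Sigma_L)$. Similarly, define
\[
\Sigma_\infty=(I\times\Z,\ n{-}1,\ J\times\Z),\qquad |(e,x)|=\max(|e|,|x|).
\]
Putting $x=x_n-a$ identifies $\ald(\Sigma_\infty)$ with the Lie algebra of families $(H_a)_{a\in\Z}$ in $\fg$ such that $H_a$ is uniformly concentrated near the hyperplane $x_n=a$. In both cases the two box decompositions give equivalent systems of norms, by \eqref{eq-count}.

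\section{Cocycles with values in uniformly finite chains}

\subsection{Uniformly finite homology}

Let $K_*(\Sigma)$ be the complex of real cubical chains on $I\times\R^n$ with bounded coefficients, and let $H_*(\Sigma)$ be its homology. Then $H_n(\Sigma)=\ell^\infty(I)$, and $H_*(\Z^n)=H_*^{\uf}$.

\begin{definition}
For $j\ge n{+}2$, let $\cH_j(\Sigma)$ be the direct sum of the $H_i(\Sigma)$ with $j{-}i$ odd. Define a subgroup $\cL_j(\Sigma)\subseteq\cH_j(\Sigma)$ by requiring that the component in $H_n(\Sigma)=\ell^\infty(I)$, if there is one, take values in $d^{-m}\Z$ for some $m$. In the exceptional case where $n=0$ and $J$ is finite, we require that $m=\#J$.
\end{definition}

Let $n\ge1$. The complexes $K_*(\Sigma_L)$, for $1\le L\le\infty$, are all the same. Denote by $T$ the automorphism that shifts the $\Z$-coordinate in $I\times\Z$. For finite $L$, define
\[
\iota_L\colon K_*(\Sigma_L)\longrightarrow K_*(\Sigma)
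\]
by placing the $b$'th component of a chain in the hyperplane $x_n=a_0+bL$. Let $\pr$ be the projection that forgets $x_n$; it acts on chains that decay rapidly as $|x_n|\to\infty$. Let $\chi_az$ be the restriction of a chain $z$ to the cells contained in $x_n\ge a$, and define
\[
\flux\colon K_*(\Sigma)\longrightarrow K_{*-1}(\Sigma_\infty),\qquad \flux(z)_a=\pr_*(\partial\chi_a-\chi_a\partial)z .
\]
Up to sign, $\flux(z)_a$ lists the coefficients of $z$ on the cells $\sigma\times[a{-}1,a]$. The map $\flux$ anticommutes with $\partial$.

\begin{lemma}\label{lem-uf}
Let $n\ge1$ and $j\ge n{+}2$. In homology, the following hold.
\begin{enumerate}[\rm (i)]
\item The image of $\flux$ is fixed by $T$. On $H_n(\Sigma)$, the map $\flux$ is the diagonal embedding $\ell^\infty(I)\to\ell^\infty(I\times\Z)$, up to sign.
\item The kernel of $\flux$ on $\cH_j(\Sigma)$ is $\iota_L\bigl(\cL_j(\Sigma_L)\bigr)$.
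\item The kernel of $\iota_L$ on $\cL_j(\Sigma_L)$ is $(1-T)\cL_j(\Sigma_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\iota_1$ and $\flux$ form a short exact sequence of complexes, whose connecting map is $1-T$ up to a sign and a shift. This gives (i). It also gives (ii) and (iii) for $L=1$, with $\cH_j$ in place of $\cL_j$. The maps $\iota_1$ and $\iota_L$ have the same image in homology, and both vanish on the image of $1-T$, since horizontal cycles may be moved a bounded distance in the $x_n$-direction. Collapsing each slab to a hyperplane is a chain map that carries $\iota_L$ to $\iota_1$. So (ii) and (iii) hold for $\cH_j$ and every $L$.

To pass to $\cL_j$, let $f\in H_{n-1}(\Sigma_L)=\ell^\infty(I\times\Z)$, and let $F$ be the possibly unbounded function with $(1-T)F=f$ that vanishes on $I\times\{0\}$. Then $(1-T)\lfloor F\rfloor$ is bounded and integer-valued, and agrees with $f$ modulo $(1-T)\ell^\infty$. This proves (ii). If $f\in(1-T)\ell^\infty$, then $F$ is bounded, and it takes values in $d^{-m}\Z$ if $f$ does. This proves (iii).
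\end{proof}

\subsection{Descent of the trace cocycles}

Let $\fs=\bigoplus_Y\fs^Y$, and denote by $\delta$ the Chevalley--Eilenberg differential. For odd $q=2l{-}1\ge3$, the formula
\[
\kappa_q(a_1,\dots,a_q)=\frac{(l-1)!}{q!\,(2\pi\sqrt{-1})^l}\sum_\sigma(-1)^\sigma\,\tau(a_{\sigma(1)}\cdots a_{\sigma(q)})
\]
defines a real cocycle on $\fs$. It diverges on $\fg$, and we shall replace it by a density, together with higher currents.

Say that a finite family of boxes is \emph{separated} if the boxes do not all lie over the same point of $I$, or if some hyperplane $x_\nu=\text{const}\in\Z+\frac12$ divides none of them and has boxes on both sides. If the family is not separated, then the size of its hull is at most the sum of the sizes of its members.

\begin{definition}
A multilinear map $\gamma$ from $\fs$ to finitely supported cubical chains is \emph{local} if it has the following property for all $a_\nu\in\fs(Y_\nu)$. The chain $\gamma(a_1,a_2,\dots)$ is zero if the $Y_\nu$ are separated. Otherwise it is supported in the solid rectangle spanned by their hull $Y$, with coefficients bounded by $\prod\|a_\nu\|$ times a fixed polynomial in $|Y|$.

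A \emph{descent} of $\kappa_q$ is a sequence of local alternating maps $\kappa_q^i$, for $0\le i\le n$, taking $q{+}i$ arguments to $i$-chains, such that
\begin{equation}\label{eq-descent}
\varepsilon\kappa_q^0=\kappa_q\quad\text{and}\quad\partial\kappa_q^{i+1}=\delta\kappa_q^i .
\end{equation}
Here $\varepsilon$ is the sum of coefficients, and $\kappa_q^{n+1}=0$.
\end{definition}

\begin{lemma}\label{lem-descent}
Descents exist. The difference of any two has the form $\partial\gamma^{i+1}+\delta\gamma^i$, where the $\gamma^i$ are local and alternating, and $\gamma^0=0$.
\end{lemma}

\begin{proof}
First, $\kappa_q$ vanishes on separated arguments. Indeed it is a multiple of $\tau(\theta^q)$, where $\theta$ is the tautological $1$-form. On the sum of the Lie algebras of two disjoint sets of sites, $\theta=\theta_1+\theta_2$ with $\theta_1\theta_2=-\theta_2\theta_1$, and so
\[
\theta^q=(\theta_1+\theta_2)(\theta_1^2+\theta_2^2)^{l-1}.
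\]
The trace factorizes, and vanishes on positive even powers of $\theta_1$ and $\theta_2$. Hence $\tau(\theta^q)=\tau(\theta_1^q)+\tau(\theta_2^q)$.

The augmented cubical complex of a solid rectangle has a contraction $\eta$ of polynomially bounded norm: push chains to a corner, one coordinate at a time. Put $\kappa_q^{-1}=\kappa_q$, and define inductively
\[
\kappa_q^{i+1}(a_1,a_2,\dots)=\eta\bigl(\delta\kappa_q^i(a_1,a_2,\dots)\bigr)\qquad(a_\nu\in\fs^{Y_\nu}),
\]
using the rectangle spanned by the hull. The argument of $\eta$ is a cycle in that rectangle, since $\partial\delta\kappa^i_q=\delta\delta\kappa_q^{i-1}=0$. It vanishes if the $Y_\nu$ are separated, since a bracket of two arguments is then either zero or supported on one side of the separation. Extending multilinearly, we obtain a descent; locality for general $a_\nu\in\fs(Y_\nu)$ follows from \eqref{eq-count}. If $\Delta^i$ is the difference of two descents, then in the same way we may put $\gamma^{i+1}=\eta(\Delta^i-\delta\gamma^i)$.
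\end{proof}

By \eqref{eq-count}, every local map extends, by an absolutely convergent sum over boxes, to a continuous multilinear map from $\fg$ to $K_*(\Sigma)$. The identities above persist. If one argument is concentrated near $Z$, then the value decays rapidly away from $Z$, with uniform bounds.

\subsection{Periods}

For a $\fg$-valued $1$-form $\theta$, denote by $\kappa^i_q(\theta)$ the $K_i(\Sigma)$-valued $(q{+}i)$-form obtained by inserting $\theta$ in every argument. If $\theta$ is flat, then
\begin{equation}\label{eq-stokes}
d\,\kappa_q^i(\theta)=-(\delta\kappa_q^i)(\theta)=-\partial\,\kappa_q^{i+1}(\theta).
\end{equation}
So the integral of $\kappa_q^i(\theta)$ over a closed manifold is a cycle, and its class is a homotopy invariant.

\begin{definition}
For $j\ge n{+}2$, the \emph{period homomorphism} is
\[
\per\colon\pi_j(G)\longrightarrow\cH_j(\Sigma),\qquad
\per(g)=\sum_{j-i\text{ odd}}\Bigl[\int_{S^j}\kappa^i_{j-i}(\omega(g))\Bigr].
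\]
\end{definition}

By Lemma~\ref{lem-descent}, the periods do not depend on the choice of descent. In particular, the periods of $\Sigma_L$ and $\Sigma_\infty$ may be computed by applying $\pr_*\kappa^i_q$ to each slab or hyperplane separately, since this defines a descent for those systems. It follows that for finite $L$ the inclusion of a slab subalgebra acts on periods by $\iota_L$.

\section{Continuous Lie algebra homology}\label{sec-homology}

In this section $\Sigma=\Z^n$, with $n\ge1$. The results here are not needed in later sections.

\subsection{The comparison map}

Tensor products will be completed projective tensor products. Let $C_*(\fg)=\Lambda^*\fg$ be the Chevalley--Eilenberg complex; its dual is the complex of continuous cochains. Put
\[
V=K_*[3]\oplus K_*[5]\oplus\cdots .
\]
According to \eqref{eq-descent}, the $\kappa_q^i$ combine to give a chain map $\kappa\colon C_*(\fg)\to V$. Since the Chevalley--Eilenberg boundary is a coderivation, $\kappa$ extends to a morphism of differential graded coalgebras
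\[
\Phi\colon C_*(\fg)\longrightarrow\Sym(V).
\]
Explicitly, $\Phi(H_1\wedge\dots\wedge H_p)$ is the signed sum, over all partitions of the arguments, of the products of the values of $\kappa$ on the parts.

\begin{theorem}\label{thm-lie-homology}
The map $\Phi$ induces isomorphisms in homology and in continuous cohomology.
\end{theorem}

Since $\Sym(V)$ is $0,0,K_0,K_1$ in degrees $1,2,3,4$, we obtain, for example:

\begin{corollary}
The continuous cohomology of $\ald(\Z^n)$ vanishes in degrees $1$ and $2$. In degree $3$ it is the space of translation-invariant bounded linear functionals on $\ell^\infty(\Z^n)$. \qed
\end{corollary}

We shall say that a normed complex is \emph{$C$-exact} in degree $p$ if every $p$-cycle $z$ is the boundary of a chain of norm at most $C\|z\|$.

\subsection{Products of special unitary Lie algebras}

Let $(N_b)_{b\in\cB}$ be a bounded family of powers of $d$, and let $\fm$ be the Lie algebra of bounded families in $\prod_b\su(N_b)$, with the supremum of the operator norms. Put $W=\bigoplus_{q=3,5,\dots}\ell^\infty(\cB)[q]$, with zero differential. Applying the $\kappa_q$ in each factor gives, as above, a chain map
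\[
\Psi\colon C_*(\fm)\longrightarrow\Sym(W).
\]

\begin{lemma}\label{lem-blocks}
If $N_b\ge d^{\,p+1}$ for all $b$, then the mapping cone of $\Psi$ is $C$-exact in degrees at most $p$, where $C$ depends only on $p$ and $d$.
\end{lemma}

\begin{proof}
Suppose first that $\cB$ is finite, and let $U=\prod SU(N_b)$. We use the classical description of $H_*(\fm)$; see \cite{CE48,Kos50} and \cite[Sec.~5]{HK26}. The $U$-invariant chains are cycles and represent the homology. They form an exterior algebra on primitive elements $t_q^b\in\Lambda^q\su(N_b)$, for $q=3,5,\dots,2N_b{-}1$. The cocycle $\kappa_q$ vanishes on decomposable invariants, and we may normalize so that $\kappa_q(t^b_q)=1$. So in degrees at most $p$, the map $\Psi$ restricts to a multiplicative isomorphism from the invariant chains onto $\Sym(W)$.

Every element of $U$ is $\exp(X)$ with $\|X\|\le2\pi$, and $X$ may be chosen measurably. By Cartan's formula, $z\mapsto\int_0^1\Ad(e^{tX})(X\wedge z)\,dt$ is a chain homotopy between $\Ad(e^X)$ and the identity. So the operator of averaging over $U$ is homotopic to the identity, by a homotopy whose norm depends only on the degree. If $z$ is a cycle and $\Psi z=0$, then the average of $z$ is zero. Hence $z$ bounds a chain of norm at most $C\|z\|$.

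It remains to give a bounded right inverse of $\Psi$ with values in cycles. Embed $\su(d^{\,p+1})$ in each $\su(N_b)$ by $a\mapsto a\otimes1$; this preserves the $\kappa_q$. Let $s^b_q$ be the image of the normalized primitive element of $\su(d^{\,p+1})$. Map $f\in\ell^\infty(\cB)[q]$ to $\sum_bf(b)s^b_q$, and extend multiplicatively. This is a right inverse, by the first paragraph applied to the smaller algebra. It is bounded independently of $\cB$ and the $N_b$, because $\sum_bf(b)\,a_1^b\otimes\dots\otimes a_q^b$ is the average, over independent signs $\epsilon_{\nu,b}$, of
\[
\Bigl(\sum_bf(b)\,\epsilon_{2,b}\cdots\epsilon_{q,b}\,a_1^b\Bigr)\otimes\Bigl(\sum_b\epsilon_{2,b}\,a_2^b\Bigr)\otimes\dots\otimes\Bigl(\sum_b\epsilon_{q,b}\,a_q^b\Bigr).
\]

For infinite $\cB$, consider the finite partitions of $\cB$ on whose parts $N_b$ is constant, and the families that are constant on the parts. These form a directed system of finite-dimensional subspaces of $\fm$ and $\ell^\infty(\cB)$ with dense union, each the range of a contractive projection. So the cone has a dense subcomplex that is $C$-exact in degrees at most $p$. Given a cycle in the cone, approximate it geometrically fast from this subcomplex. Use exactness one degree lower to correct the approximations to cycles, and then sum the primitives of their successive differences.
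\end{proof}

\subsection{Chains of finite range}

Let $\cE$ be the mapping cone of $\Phi$, with the norms $\|\cdot\|_k$ induced from those of $\fg$ and $V$. Let $S_R$ act on $\cE$ through each factor of $C_*(\fg)$, and trivially on $\Sym(V)$. A chain has \emph{range} at most $R$ if it is fixed by $S_R$. On such chains, in a given degree, the norms $\|\cdot\|_k$ agree up to polynomials in $R$, and the differential has polynomially bounded norm.

\begin{proposition}\label{prop-finite-range}
For each $p$ there are $C$ and $N$ such that every $p$-cycle $z\in\cE$ of range at most $R$, with $R\ge1$ an integer, is the boundary of a chain $y$ of range at most $CR$ with $\|y\|_0\le CR^N\|z\|_0$.
\end{proposition}

\begin{proof}
We use the device of shifted grids from dimension theory. Put $\ell=R+p+1$, $M=np+1$ and $L=M\ell$. For $0\le\mu<M$, the $\mu$'th grid consists of the hyperplanes $x_\nu\in\mu\ell-\frac12+L\Z$, for $\nu=1,\dots,n$. Let $P_\mu$ be the projection of $\fg$, and of $V$, that discards the boxes and cells divided by this grid. Acting on every factor, the $P_\mu$ give commuting contractive projections of $\cE$. They are not chain maps, but their ranges $\cE_\mu$ are subcomplexes, by the locality of the descent. A box of size at most $R$, or a cell, is divided by at most $n$ of the grids, and a chain of degree $p$ has at most $p$ factors. Therefore $\prod_\mu(1-P_\mu)z=0$, and $z\in\sum_\mu\cE_\mu$.

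An intersection of some of the $\cE_\mu$ corresponds to a partition of $\Z^n$ into a set $\cB$ of rectangular blocks with sides between $\ell$ and $L$. It is the cone of a map $C_*(\fm)\to\Sym(V_{\cB})$, where $\fm$ is as in Lemma~\ref{lem-blocks} and $V_{\cB}$ consists of chains supported in the solid blocks. The norm of $\fm$ agrees with $\|\cdot\|_0$ up to polynomials in $L$. The augmentation $V_{\cB}\to W$ is a chain homotopy equivalence with polynomial bounds, and hence so is the map $\Sym(V_{\cB})\to\Sym(W)$. The latter carries $\Phi$ to $\Psi$. So by Lemma~\ref{lem-blocks}, each intersection is exact in degrees at most $p$, with a constant that is polynomial in $L$.

The same now holds for every sum of such intersections, by induction on the number of summands. Indeed, let $\cE'$ be a sum of $m{-}1$ of them, and let $\cE''$ be one more. Since the projections commute, $\cE'\cap\cE''$ is also a sum of $m{-}1$ intersections. Use the projections to write a cycle as $z'+z''$, with $z'\in\cE'$ and $z''\in\cE''$. Then $\partial z'=-\partial z''$ is the boundary of some $w\in\cE'\cap\cE''$, and $z'-w$ and $z''+w$ are cycles in $\cE'$ and $\cE''$. The number of steps depends only on $n$ and $p$, so all bounds remain polynomial.
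\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lie-homology}]
Let $z\in\cE$ be a cycle. In every norm, $z-S_Rz$ decays faster than any power of $R$. Hence so does the cycle $\partial S_Rz$, which has range at most $2R$. By Proposition~\ref{prop-finite-range}, $\partial S_Rz=\partial w_R$, where $w_R$ has range $O(R)$ and decays rapidly. The cycles $z_R=S_Rz-w_R$ converge rapidly to $z$. By the proposition again, $z_1$ is a boundary, and $z_{2R}-z_R=\partial y_R$ with $y_R$ decaying rapidly. The sum of the $y_R$ over the powers of $2$ converges, so $z$ is a boundary. Thus $\cE$ is an exact complex of Fr\'echet spaces. Its dual is exact by the open mapping and Hahn--Banach theorems.
\end{proof}

\section{Almost flat connections}\label{sec-almost-flat}

We return to a general spin system $\Sigma$. In this section $\fh$ will denote either $\fg$ or a slab subalgebra, always with the norms of $\fg$. No constant will depend on $\fh$. For a $\fg$-valued form $\theta$ on a sphere or disk, let $|\theta|_k$ be the supremum of $\|\cdot\|_k$ over the values of $\theta$ on unit vectors.

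\subsection{Contracting small spheres}

\begin{theorem}\label{thm-small}
Let $j\ge2$. There are $k_0$ and $\epsilon>0$ such that every flat $\fh$-valued form $\theta$ on $S^j$ with $|\theta|_{k_0}\le\epsilon$ extends to a flat $\fh$-valued form $\Theta$ on $D^{j+1}$ that is pulled back from $S^j$ near the boundary. For each $k$ there are $k'$ and $C$, independent of $\theta$, with $|\Theta|_k\le C|\theta|_{k'}$.
\end{theorem}

\begin{proof}
Let $h=d^*\Delta^{-1}$ be the Hodge homotopy on $S^j$, so that $dh+hd=1$ on $1$-forms. It has an integrable kernel and commutes with rotations. So it acts boundedly on $C^r$-forms with values in any Banach space.

Write $\theta=\omega(g_0)$, put $R_m=2^{(3/2)^m}$, and define
\[
\theta_m=\omega(g_m),\qquad f_m=S_{R_m}h\theta_m,\qquad g_{m+1}=e^{-f_m}g_m .
\]
All of the $\theta_m$ and $f_m$ take values in $\fh$. Since $\theta_m$ is flat,
\begin{equation}\label{eq-df}
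df_m=S_{R_m}\bigl(\theta_m-\tfrac12h[\theta_m,\theta_m]\bigr).
\end{equation}

\emph{Two estimates.} Put $b=3c$, and suppose that
\begin{equation}\label{eq-hyp}
\sum_{l\le m}|\theta_l|_b\le1 .
\end{equation}
By \eqref{eq-mc} and \eqref{eq-duhamel},
\[
\theta_{m+1}=(\theta_m-df_m)+(\Ad(e^{-f_m})-1)\theta_m-\int_0^1(\Ad(e^{-tf_m})-1)\,df_m\,dt .
\]
Now $(\Ad(e^{-tf})-1)H=-\int_0^t\Ad(e^{-sf})[f,H]\,ds$. So Lemma~\ref{lem-bracket}, Proposition~\ref{prop-lr} and \eqref{eq-df} give, for every $k$,
\begin{equation}\label{eq-low}
|\theta_{m+1}|_0\le R_m^{-k}|\theta_m|_k+C|\theta_m|_b^2 .
\end{equation}
We can also write
\begin{equation}\label{eq-total}
\theta_{m+1}=\Ad(u)\theta-\sum_{l\le m}\int_0^1\Ad(u_{l,t})\,df_l\,dt,
\end{equation}
where $u=e^{-f_m}\cdots e^{-f_0}$ and $u_{l,t}=e^{-f_m}\cdots e^{-f_{l+1}}e^{-tf_l}$. By \eqref{eq-hyp}, Proposition~\ref{prop-lr} applies to each of these products with a fixed $\Lambda$, and $\sum_{l\le m}|df_l|_0$ is bounded. For $k\ge c$, it follows from \eqref{eq-smoothing}, Lemma~\ref{lem-bracket} and \eqref{eq-df} that
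\[
|f_l|_{k+c}+|df_l|_{k+c}\le C_kR_l^{2c}|\theta_l|_k .
\]
Hence
\[
|\theta_{m+1}|_k\le C_k\Bigl(|\theta|_{k+c}+\sum_{l\le m}R_l^{2c}|\theta_l|_k\Bigr).
\]
Since $R_0\cdots R_m\le R_{m+1}^2$, this recursion gives, with $\gamma=4c+1$ and a new $C_k$,
\begin{equation}\label{eq-high}
|\theta_l|_k\le C_kR_l^{\gamma}\,|\theta|_{k+c}\qquad(l\le m{+}1).
\end{equation}
The essential point is that $\gamma$ is independent of $k$.

\emph{Convergence.} Fix $k=4b(\gamma+1)$, and put $k_0=k+c$ and $\eta=|\theta|_{k_0}$. We claim that, with $K=2C_k+2$ and $\eta$ small,
\[
|\theta_m|_0\le K\eta R_m^{-1}\qquad\forall m\ge0 .
\]
This holds for $m=0$. Suppose that it and \eqref{eq-high} hold up to $m$. Interpolation gives $|\theta_l|_b\le K\eta R_l^{-3/4}$ for $l\le m$. For small $\eta$ this implies \eqref{eq-hyp}, and hence \eqref{eq-high} up to $m{+}1$. By \eqref{eq-low},
\[
|\theta_{m+1}|_0\le(C_k+CK^2\eta)\,\eta R_m^{-3/2}\le K\eta R_{m+1}^{-1},
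\]
as claimed. Interpolating again with \eqref{eq-high}, we find for each $k$ some $k'$ with
\begin{equation}\label{eq-decay}
|\theta_m|_k\le CR_m^{-1/2}|\theta|_{k'} .
\end{equation}
In fact the decay is faster than any power of $R_m$. For if $|\theta_m|_0=O(R_m^{-N})$ with $N\ge1$, then interpolation gives $|\theta_m|_b=O(R_m^{-9N/10})$, and then \eqref{eq-low}, with $k$ large, gives $|\theta_{m+1}|_0=O(R_{m+1}^{-6N/5})$.

\emph{Derivatives.} Call a sequence of forms \emph{moderate} if each of its norms $|\cdot|_k$ is bounded by a multiple of some power of $R_m$. We claim that the derivatives of $\theta_m$ of each order are moderate. Suppose this is so in orders less than $r$. By \eqref{eq-df}, it is then so for $df_m$. By \eqref{eq-mc} and \eqref{eq-duhamel}, it is then so for $\omega(u)$ and $\omega(u_{l,t})$, uniformly in $l$ and $t$. Differentiate \eqref{eq-total} $r$ times, using \eqref{eq-mc}. Every term is moderate, except possibly those in which all the derivatives fall on $df_l$. By \eqref{eq-decay}, the operators $\Ad(u_{l,t})$ are uniformly bounded from $\|\cdot\|_{k+c}$ to $\|\cdot\|_k$. So for $k\ge c$, the $C^r$-norm $y_m$ of $\theta_m$ with respect to $\|\cdot\|_k$ satisfies
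\[
y_{m+1}\le C\sum_{l\le m}R_l^{2c}y_l+O(R_m^N)
\]
for some $N$. As with \eqref{eq-high}, this proves the claim. The inequality $\|\cdot\|_{C^r}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^{2r}}$ now shows that all derivatives of $\theta_m$ and $f_m$ decay faster than any power of $R_m$.

\emph{The extension.} Let $\vartheta\colon[\frac12,1]\to[0,1]$ be smooth, equal to $1$ near $\frac12$ and to $0$ near $1$. Define a smooth map on the punctured disk by
\[
ty\longmapsto e^{-\vartheta(2^mt)f_m(y)}g_m(y)\qquad(y\in S^j,\ 2^{-m-1}\le t\le2^{-m}),
\]
and let $\Theta$ be its flat form. Since $R_m$ grows faster than any power of $2^m$, the form $\Theta$ vanishes to infinite order at the origin, and so extends smoothly. The bound on $|\Theta|_k$ follows from \eqref{eq-decay} and Proposition~\ref{prop-lr}.
\end{proof}

\subsection{Correcting almost flat connections}

A sequence of forms will be called \emph{bounded}, or be said to \emph{tend to zero}, if it is bounded, or tends to zero, in each norm $|\cdot|_k$.

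\begin{proposition}\label{prop-correct}
Let $j\ge3$. Let $B_L$ be a bounded sequence of $1$-forms on $S^j$, with values in slab subalgebras $\fh_L$, such that $\Omega(B_L)\to0$. For large $L$ there are smooth based maps $u_L\colon S^j\to G$ such that $\omega(u_L)$ takes values in $\fh_L$ and $\omega(u_L)-B_L\to0$.
\end{proposition}

\begin{proof}
We omit the subscript $L$. Let $u_+$ and $u_-$ be the radial transports of $B$ on disks slightly larger than the northern and southern hemispheres. By \eqref{eq-radial} and Proposition~\ref{prop-lr}, $\omega(u_\pm)-B\to0$. On the overlap, the map $v=u_-^{-1}u_+$ satisfies
\[
\omega(v)=\Ad(u_-^{-1})\bigl(\omega(u_+)-\omega(u_-)\bigr)\longrightarrow0 .
\]
Reparametrize the latitude, south of a neighborhood of the equator, so that $v$ becomes independent of latitude near a parallel $S^{j-1}$. Theorem~\ref{thm-small} extends $v$ from this parallel over the southern cap, with $\omega(v)$ still $\fh$-valued and tending to zero. Let $u$ be $u_+$ in the northern hemisphere and $u_-v$ in the southern, and multiply on the right by a constant to make $u$ based.
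\end{proof}

\subsection{Fragmentation into slabs}

Let $n\ge 1$. For $H\in\fg$, let $\chi_aH$ consist of the components of $H$ on the boxes contained in $x_n\ge a$.

\begin{theorem}\label{thm-fragment}
Let $j\ge3$, let $g\colon S^j\to G$ be smooth and based, and let $\theta=\omega(g)$. Suppose that there are flat forms $\theta^a$ on $S^j$, for $a\in\Z$, such that $\theta^a-\chi_a\theta$ is uniformly concentrated near $x_n=a$. Then for all large even $L$, the class of $g$ in $\pi_j(G)$ is the sum of two classes coming from slab subalgebras of width $2L$, whose offsets differ by $L$.
\end{theorem}

\begin{proof}
All concentration statements below are uniform in $a$, in $L$ and on $S^j$. Write $\theta^a=\omega(g^a)$ with $g^a$ based, and consider the flat forms
\[
\beta^a=\omega\bigl((g^{a+L})^{-1}g^a\bigr)=\Ad(g^{a+L})^{-1}(\theta^a-\theta^{a+L})\qquad(a\in2L\Z).
\]
Let $Z_a$ be the slab $a\le x_n<a+L$. The form $\theta^a$ is concentrated near $x_n\ge a$, and $\theta-\theta^a$ is concentrated near $x_n\le a$. So by Proposition~\ref{prop-lr}, $\beta^a$ is concentrated near $Z_a$. Each value of $g^{a+L}$ is the evolution of a path concentrated near $x_n\ge a+L$. So by Lemma~\ref{lem-bracket} and Proposition~\ref{prop-lr}, the operator $\Ad(g^{a+L})^{-1}-1$ takes bounded sets to sets concentrated there. Hence $\beta^a-\theta$ is concentrated near the complement of $Z_a$.

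The slabs $W_a$ defined by $a-L/2\le x_n<a+3L/2$, for $a\in2L\Z$, partition $\Z^n$. Let $B$ be the form that agrees with $\beta^a$ on the boxes in $W_a$ and has no other components. A box not contained in $W_a$ has $|Y|+\dist(Y,Z_a)\ge L/2$. So the parts of $\beta^a$ and of $d\beta^a=\frac12[\beta^a,\beta^a]$ that are discarded tend to zero as $L\to\infty$. Thus $B$ is bounded and $\Omega(B)\to0$. Proposition~\ref{prop-correct} gives a map $u$, coming from the slab subalgebra of the $W_a$, with $\omega(u)-B\to0$.

Let $Z$ be the complement of the union of the $Z_a$. Then $\theta-B$ is concentrated near $Z$. So the form
\[
\omega(u^{-1}g)=\Ad(u^{-1})\bigl(\theta-\omega(u)\bigr)
\]
is the sum of a form concentrated near $Z$ and a form tending to zero. Translate the slabs $W_a$ by $L$. Their walls now pass through the middles of the $Z_a$, at distance at least $L/2-1$ from $Z$. So the part of $\omega(u^{-1}g)$ on boxes divided by these walls tends to zero, as does the corresponding part of its exterior derivative. Discard this part, and apply Proposition~\ref{prop-correct} again. We obtain a map $u'$, coming from the translated slabs, with $\omega(u')-\omega(u^{-1}g)\to0$. Therefore $\omega(u'^{-1}u^{-1}g)\to0$. By Theorem~\ref{thm-small}, $u'^{-1}u^{-1}g$ is null-homotopic for large $L$.
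\end{proof}

\section{Locally generated automorphisms in dimension zero}

In this section $\Sigma=(I,0,J)$. We shall reduce the computation of homotopy groups to Bott's theorem.

\subsection{Description of the group}\label{sec-dim-zero}

Put $N_t=d^{\#J_t}$ and $\cA_t=\ell^\infty(I,M_{N_t}(\C))$. Inside the norm closure of $\bigcup_t\cA_t$, let $\cA$ consist of the elements for which all of the norms
\[
\|a\|'_k=\|a\|+\sup_t\,(1+t)^k\dist(a,\cA_t)
\]
are finite. Since $\|ab\|'_k\le2(\|a\|_k'\|b\|+\|a\|\|b\|_k')$, the spectral radius with respect to each of these norms is the $C^*$-algebraic one. So $\cA$ is a Fr\'echet algebra that is closed under holomorphic functional calculus. The Lie algebra $\fg$ consists of the skew-adjoint elements of $\cA$ annihilated by $\tau\colon\cA\to\ell^\infty(I,\C)$.

\begin{lemma}\label{lem-limit}
If $j\ge2$, then $\pi_j(G)\cong\varinjlim_t\pi_j(U(\cA_t))$.
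\end{lemma}

\begin{proof}
On $S^j$ or $S^j\times[0,1]$, the flat $\fg$-valued forms are the forms $du\,u^{-1}$, where $u$ is a smooth based map to $U(\cA)$ with $\tau(du\,u^{-1})=0$. For any smooth $u$, the form $\tau(du\,u^{-1})$ is closed, and so equal to some $df$. The null-homotopic central factor $e^{-f}$ corrects $u$ to satisfy the trace condition. So $\pi_j(G)=\pi_j(U(\cA))$.

The conditional expectations of $u$ onto $\cA_t$ converge uniformly to $u$. For large $t$, the segment from $u$ to its expectation consists of invertibles, and its polar part deforms $u$ into $U(\cA_t)$. This deformation fixes values that already lie in $U(\cA_t)$, so it applies to homotopies as well.
\end{proof}

\subsection{Computation of the homotopy groups}

\begin{proposition}\label{prop-zero}
If $n=0$, $j\ge2$ and $\#J\ge j$, then $\per$ maps $\pi_j(G)$ isomorphically onto $\cL_j(\Sigma)$.
\end{proposition}

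\begin{proof}
A map $S^j\to U(\cA_t)$ is an equicontinuous family of maps $S^j\to U(N_t)$. By the Arzel\`a--Ascoli theorem it is uniformly close, and hence homotopic, to a family with only finitely many distinct members. So $\pi_j(U(\cA_t))$ is the group of functions $I\to\pi_j(U(N_t))$ with finite image.

For $j<2N$, the group $\pi_j(U(N))$ is zero if $j$ is even and $\Z$ if $j$ is odd \cite{Bot59}. In the odd case, $u\mapsto N\int\kappa_j(du\,u^{-1})$ is an isomorphism onto $\Z$; see \cite{BS78}. The cocycle $\kappa_j$ is unchanged when scalars are added to its arguments. So for odd $j$ and large $t$, the period identifies $\pi_j(U(\cA_t))$ with the bounded functions $I\to N_t^{-1}\Z$. Now apply Lemma~\ref{lem-limit}.
\end{proof}

\section{Locally generated automorphisms of n-space}\label{sec-n-space}

\subsection{The period isomorphism}

We can now state our main result in the generality that is needed for its proof.

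\begin{theorem}\label{thm-main}
Let $\Sigma=(I,n,J)$ be a spin system and let $j\ge n{+}2$. If $n=0$, assume that $\#J\ge j$. Then the period homomorphism is an isomorphism
\[
\per\colon\pi_j\bigl(\LGA(\Sigma)\bigr)\stackrel\cong\longrightarrow\cL_j(\Sigma).
\]
\end{theorem}

The case $n=0$ is Proposition~\ref{prop-zero}. Until the proof is complete, we assume that $n\ge1$, that $j\ge n{+}2$, and that the theorem holds in dimension $n{-}1$. It then applies to $\Sigma_L$ for $j\le L\le\infty$, in both of the degrees $j{-}1$ and $j$.

\subsection{The boundary of a sphere of automorphisms}

Represent a class in $\pi_j(G)$ by a map $g\colon D^j\to G$ that equals $1$ near the boundary, and let $\theta=\omega(g)$. The curvature
\[
\Omega(\chi_a\theta)=\tfrac12\bigl(\chi_a[\theta,\theta]-[\chi_a\theta,\chi_a\theta]\bigr)
\]
is supported in $x_n\ge a$. It is also concentrated near $x_n\le a$, since $(1-\chi_a)\theta$ and $(1-\chi_a)[\theta,\theta]$ are. So it is uniformly concentrated near $x_n=a$, as are its derivatives.

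Let $\omega^a$ be the flat form of the radial transport of $\chi_a\theta$. By \eqref{eq-radial}, the form $\omega^a-\chi_a\theta$ and its derivatives are uniformly concentrated near $x_n=a$. Near the boundary of the disk, $\theta$ vanishes and $\omega^a$ is pulled back from $S^{j-1}$. So the family $(\omega^a)_{a\in\Z}$ restricts to a flat $\ald(\Sigma_\infty)$-valued form on $S^{j-1}$. Since $j{-}1\ge2$, this defines a smooth based map
\[
\partial g\colon S^{j-1}\longrightarrow\LGA(\Sigma_\infty).
\]

\begin{lemma}\label{lem-boundary}
We have $\flux(\per(g))=-\per(\partial g)$. If $\partial g$ is null-homotopic, then $g$ satisfies the hypothesis of Theorem~\textup{\ref{thm-fragment}}.
\end{lemma}

\begin{proof}
For $q{+}i=j$, let $z=\int_{D^j}\kappa^i_q(\theta)$ and $z^a=\int_{D^j}\kappa^i_q(\omega^a)$. By locality, $z^a-\chi_az$ decays rapidly away from $x_n=a$, uniformly in $a$. Since $z$ is a cycle, \eqref{eq-stokes} gives
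\[
\flux(z)_a=\pr_*\partial\chi_az=-\int_{S^{j-1}}\pr_*\kappa_q^{i-1}(\omega^a)-\partial\pr_*(z^a-\chi_az).
\]
This proves the first assertion. For the second, use a null-homotopy to extend the family $(\omega^a)$ over a second disk as a flat $\ald(\Sigma_\infty)$-valued form, and extend $\theta$ by zero.
\end{proof}

\subsection{Translating slabs}

\begin{lemma}\label{lem-translate}
Let $L\ge j$ and $0\le t\le L$. The inclusions of $\LGA(\Sigma_L)$ in $G$ with offsets $a_0$ and $a_0+t$ induce the same map on $\pi_j$.
\end{lemma}

\begin{proof}
A sphere in $\LGA(\Sigma_L)$ is the product of its parts on the even and odd slabs. The even part and its translate by $t$ both lie in the slab subalgebra of width $2L$ and offset $a_0$. A descent for $\Sigma_{2L}$ restricts to a descent for the narrower slabs in either position, so the two spheres have the same periods in $\cH_j(\Sigma_{2L})$. By the induction hypothesis they are homotopic. The odd part is treated in the same way, using the offset $a_0+L$.
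\end{proof}

\subsection{Pumping}

The next construction is a version of Kitaev's pump.

\begin{lemma}\label{lem-pump}
For every $x\in\cL_j(\Sigma)$ there is a smooth based map $g\colon S^j\to G$ with $\flux(\per(g))=\flux(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-uf}, the class $\flux(x)$ is $T$-invariant. A $T$-invariant class is determined by its restriction $v=(v_b)$ to the indices $a=bL$. Choose $L\ge j$ so large that $v\in\cL_{j-1}(\Sigma_L)$. By the induction hypothesis there is a map
\[
w\colon S^{j-1}\longrightarrow\LGA(\Sigma_L)
\]
whose period is $((-1)^{b+1}v_b)$. Embed it in $G$ with offset $0$.

Join the slabs into pairs $(b{-}1,b)$ with $b$ odd. Since $v$ is shift-invariant, the periods of $w$ in the resulting system $\Sigma_{2L}$ vanish. So by the induction hypothesis, $w$ extends over a disk $D_+$ within that system. In the same way, $w$ extends over a disk $D_-$ using the pairs with $b$ even. Glue these extensions to obtain $g\colon S^j\to G$, oriented so that $\partial D_+=S^{j-1}$.

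Let $z_\pm=\int_{D_\pm}\kappa_q^i(\omega(g))$. By locality, each of these is a sum of chains supported in its double slabs. By \eqref{eq-stokes},
\[
\partial z_\pm=\mp\sum_b\zeta_b,
\]
where $\zeta_b$ is the part of $\int\kappa_q^{i-1}(\omega(w))$ in the $b$'th slab. If $b$ is odd, then only the part $z_{+,b}$ of $z_+$ in the double slab $(b{-}1,b)$ contributes to the flux at $bL$, and
\[
\flux(z_++z_-)_{bL}=\partial\pr_*(\chi_{bL}z_{+,b})+\pr_*\zeta_b .
\]
If $b$ is even, then the same formula holds with $z_-$ and $-\zeta_b$ in place of $z_+$ and $\zeta_b$ on the right. All of these chains are bounded uniformly in $b$. So $\flux(\per(g))$ restricts to $v$, and being $T$-invariant it equals $\flux(x)$.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-boundary} and the induction hypothesis for $\Sigma_\infty$, the class $\flux(\per(g))$ lies in $\cL_{j-1}(\Sigma_\infty)$. So by Lemma~\ref{lem-uf}(i), the periods lie in $\cL_j(\Sigma)$.

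To prove surjectivity, let $x\in\cL_j(\Sigma)$. By Lemma~\ref{lem-pump} we may suppose that $\flux(x)=0$. By Lemma~\ref{lem-uf}(ii), $x=\iota_L(y)$ for some $y\in\cL_j(\Sigma_L)$, with $L=j$. By the induction hypothesis $y$ is a period, and hence so is $x$.

To prove injectivity, suppose that $\per(g)=0$. By Lemma~\ref{lem-boundary} and the induction hypothesis, $\partial g$ is null-homotopic. So Theorem~\ref{thm-fragment} applies, and together with Lemma~\ref{lem-translate} it shows that $[g]$ is the image of a single class
\[
\alpha\in\pi_j(\LGA(\Sigma_L)),
\]
for some $L\ge j$. We have $\iota_L(\per(\alpha))=0$. By Lemma~\ref{lem-uf}(iii) and the induction hypothesis, $\alpha=\beta-T\beta$ for some $\beta\in\pi_j(\LGA(\Sigma_L))$, where $T$ shifts the slabs. By Lemma~\ref{lem-translate}, with $t=L$, the classes $\beta$ and $T\beta$ have the same image in $\pi_j(G)$. Hence $[g]=0$.
\end{proof}

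Taking $I$ and $J$ to be single points, we obtain:

\begin{theorem}\label{thm-explicit}
If $n\ge1$ and $j\ge n{+}2$, then
\[
\pi_j\bigl(\LGA(\Z^n)\bigr)\cong
\begin{cases}
\Z[1/d]\oplus H^{\uf}_{n-2}\oplus H^{\uf}_{n-4}\oplus\cdots & j{-}n\text{ odd}\\[2pt]
H^{\uf}_{n-1}\oplus H^{\uf}_{n-3}\oplus\cdots & j{-}n\text{ even.}
\end{cases}
\]
The component of $[g]$ in $\Z[1/d]$ is the coefficient of any one $n$-cell in the cycle $\int_{S^j}\kappa^n_{j-n}(\omega(g))$. \qed
\end{theorem}

\subsection{Subgroup fixing a state}\label{sec-state}

Choose a unit vector in $\C^d$, and let $\varphi$ be the state given by the corresponding product vector. Let $\fg^\varphi$ consist of the $H\in\fg$ with $\varphi\circ H=0$, and let $G^\varphi$ be the group of evolutions of paths in $\fg^\varphi$. A map to $G^\varphi$ is smooth if it is smooth as a map to $G$ and its flat form takes values in $\fg^\varphi$.

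\begin{theorem}\label{thm-stabilizer}
If $n\ge1$ and $j\ge n{+}2$, then the map $\pi_j(G^\varphi)\to\pi_j(G)$ is an isomorphism.
\end{theorem}

\begin{proof}
It suffices to show that Theorem~\ref{thm-main} holds for $G^\varphi$, with the same periods. Replace $E_F$ by the conditional expectation $E^\varphi_F$ that applies $\varphi$ outside $F$, and normalize local terms by $\varphi(a)=0$ in place of $\tau(a)=0$. By \eqref{eq-count}, the new box decomposition gives the same Lie algebra $\fg$, with an equivalent system of norms. Lemma~\ref{lem-bracket} and Proposition~\ref{prop-lr} hold for the new norms with the same proofs, since $1-E_F^\varphi=(1-E_F^\varphi)(1-E_F)$.

In the new decomposition,
\[
\varphi(H(a))=\sum_{Y'\subseteq Y}\varphi([H^{Y'},a])\qquad\forall a\in A(Y).
\]
So $H\in\fg^\varphi$ if and only if every $H^Y$ annihilates the product vector. Hence $\fg^\varphi$ is a closed subalgebra that is preserved by every operation of discarding components. The constructions in Sections~\ref{sec-almost-flat} and \ref{sec-n-space} use only these operations, brackets, integrals and evolutions, and so they apply to $G^\varphi$ without change.

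In dimension zero, replace $\cA$ by the subalgebra of elements that, along with their adjoints, annihilate the product vector, and use the unitaries that differ from $1$ by such elements. This subalgebra is preserved by the new expectations, and no trace condition is needed in Lemma~\ref{lem-limit}. The effect is to replace $U(N_t)$ by $U(N_t{-}1)$, which changes neither $\pi_j$ nor the periods in Proposition~\ref{prop-zero}.
\end{proof}

The states $\varphi\circ g^{-1}$, for $g\in\LGA(\Z^n)$, are the \emph{short-range entangled} states. Following \cite{KS22}, a family $\psi$ of them is \emph{smooth} if there is a smooth $\fg$-valued $1$-form $B$ such that $d\psi(a)=-\psi(B(a))$ for all local $a$.

\begin{corollary}
If $n\ge 1$ and $j\ge n{+}3$, then every smooth family of short-range entangled states on $\Z^n$ that is parametrized by $S^j$ is smoothly homotopic to a constant family.
\end{corollary}

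\begin{proof}
After a homotopy, we may regard the family as defined on $D^j$ and equal to $\varphi$ near the boundary. Radial transport gives a smooth map $g\colon D^j\to G$ with $\psi=\varphi\circ g^{-1}$. Near the boundary $g$ preserves $\varphi$. So after multiplying on the right by a constant, we may suppose that $g$ restricts to a based map $S^{j-1}\to G^\varphi$. This map is null-homotopic in $G$, and hence in $G^\varphi$, by Theorem~\ref{thm-stabilizer}. So the family lifts to a sphere in $G$. By Theorem~\ref{thm-stabilizer} again, this sphere is homotopic to one in $G^\varphi$, which gives the constant family $\varphi$.
\end{proof}

\end{document}
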